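\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib,parskip,microtype,geometry,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rS}{\mathbf{S}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Bagging is Optimal for Aggregation,\\ in Expectation and in Probability}
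\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Under squared loss, empirical risk minimization (ERM) over $M$ functions has worst-case excess risk of order $\sqrt{\log(M)/n}$, while the optimal rate of aggregation is $\log(M)/n$. Exponential weights were recently shown to close this gap in expectation when the temperature is chosen correctly, but no temperature closes it in probability. We prove that Breiman's bagging closes it in both senses, without knowing any parameter of the loss. The average of ERM over \emph{two} bootstrap resamples already has expected excess risk $O(\log(M)/n)$, for every distribution and with no Bernstein condition. With enough resamples of size $m\le n$, the excess risk is $O((\log M+\delta^{-Cm/n})/m)$ with probability $1-\delta$. We show that this polynomial dependence on $\delta$ is correct up to the constant $C$. The upper bounds hold for all bounded exp-concave losses and for infinite dictionaries, with an offset Rademacher complexity in place of $\log M$. In particular, bagged least squares attains the minimax excess risk for VC-type classes and for classes with entropy exponent $p<2$, convex or not.
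\end{abstract}

\section{Introduction and Main Results}

Let $\cX$ be a measurable space and $\cY\subset\RR$ a compact interval. We observe a sample $\rS=(Z_i)_{i=1}^n$ of independent pairs $Z_i=(X_i,Y_i)$ with an unknown law $P$ on $\cX\times\cY$. A \emph{dictionary} $\cF$ is any collection of measurable functions from $\cX$ to $\cY$. For a measurable loss $\ell$, write $\ell_f(x,y)=\ell(f(x),y)$. The risk and the excess risk of a predictor $f$ are
\[
\cR_P(f)=\EE_{Z\sim P}[\ell_f(Z)],\qquad \cE(f)=\cR_P(f)-\inf_{g\in\cF}\cR_P(g).
\]
Making $\cE$ small when $|\cF|=M$ is finite is the problem of \emph{model selection aggregation}. We require the following of the loss.

\begin{assumption}\label{asm}
The loss is continuous in its first argument, and for some $\beta>0$ and all $a,a',y\in\cY$,
\[
0\le\ell(a,y)\le\beta,\qquad
\ell\Big(\frac{a+a'}2,y\Big)\le\frac{\ell(a,y)+\ell(a',y)}2-\frac{(\ell(a,y)-\ell(a',y))^2}{4\beta}.
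\]
\end{assumption}

A loss that is bounded by $B$, $L$-Lipschitz and $\mu$-strongly convex satisfies this with $\beta=\max\{B,2L^2/\mu\}$. So the setting of \citet{hrw2026} is included, and squared loss on $[0,b]$ has $\beta=4b^2$. An $\alpha$-exp-concave loss bounded by $B$ satisfies it with $\beta=4\max\{B,1/\alpha\}$ \citep[Lemma 1]{hoeven2023}.

For squared loss, the minimax rate of aggregation is $\min\{1,\log(M)/n\}$ \citep{tsybakov2003}. A rule that returns an element of $\cF$, such as ERM, cannot beat $\sqrt{\log(M)/n}$ in the worst case \citep{juditsky2008}. The optimal rate is reached in expectation by progressive mixtures \citep{catoni2004}. It is reached with exponential tails by procedures designed for the purpose, such as the star estimator \citep{audibert2007}, the pruning method of \citet{lecue2009} and $Q$-aggregation \citep{lecue2014}. Answering a question of \citet{lecue2013}, \citet{hrw2026} proved that aggregation with exponential weights (AEW) is optimal in expectation at every constant temperature $T\ge4b^2$. These two papers also show the limits of AEW: it fails in expectation if $T$ is too small, and it fails with constant probability at every $T$.

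There is a more familiar way to turn a selection rule into an average, namely \emph{bagging} \citep{breiman1996}. A \emph{bag} consists of $m$ observations drawn from $\rS$ uniformly with replacement. Draw $N$ bags independently, let $h_b\in\cF$ minimize the empirical risk on the $b$th bag, and return
\begin{equation}\label{eq:bagging}
\fhat_{m,N}=\frac1N\sum_{b=1}^N h_b .
\end{equation}
Breiman's procedure is the case $m=n$. We allow $N=\infty$, meaning the average over all bags. Ties may be broken by any fixed measurable rule that sees only the bag. We assume that minimizers exist and that the suprema below are measurable, which is automatic for finite $\cF$. Unconditional probabilities and expectations are over both the sample and the bags.

Bagging has long been used to smooth model selection \citep{buckland1997,efron2014}. \citet{buhlmann2002} computed its asymptotic effect on hard decisions, \citet{soloff2024} proved that it makes any bounded algorithm stable, and \citet{maillard2021} showed that averaged hold-out selection satisfies the same kind of oracle inequality as hold-out itself. The closest result to ours is that of \citet{larsen2023}: bagged ERM is an optimal learner for \emph{realizable} binary classification, where it removes a logarithmic factor from the bound for ERM (see also \citealp{adenali2024}). In aggregation nothing is realizable, and the gap to be closed is polynomial in $n$. We know of no earlier answer to the following question.

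\begin{quote}
\textbf{Question:} \emph{Does bagged ERM attain the optimal rate of aggregation, uniformly over dictionaries and distributions? If so, does it attain it in probability, where exponential weights cannot?}
\end{quote}

Both answers are positive. To cover infinite dictionaries we use the offset Rademacher complexity of \citet{liang2015}. Let $\cV=\{(\ell_f-\ell_g)/\beta:f,g\in\cF\}$, let $\xi_1,\xi_2,\ldots$ be independent uniform signs, and put
\begin{equation}\label{eq:Gamma}
\Gamma_m(\kappa)=\max_{k\le m}\ \sup_{z_1,\ldots,z_k}\ \EE\sup_{v\in\cV}\sum_{i=1}^k\big(\xi_iv(z_i)-\kappa v(z_i)^2\big).
\end{equation}
We write $\Gamma_m$ for $\Gamma_m(\kappa)$ at a small universal $\kappa>0$ fixed in the proofs. Since $\EE\exp(2\kappa(\xi_it-\kappa t^2))\le1$ for all $t\in\RR$, a dictionary of size $M$ has $\Gamma_m\le\log(M^2)/(2\kappa)=\log(M)/\kappa$.

\begin{theorem}[Optimality in expectation]\label{thm:exp}
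There is a universal constant $C$ such that, under Assumption~\ref{asm}, for every dictionary, every distribution, $1\le m\le n$ and $2\le N\le\infty$,
\[
\EE\big[\cE(\fhat_{m,N})\big]\le C\beta\,\frac{\Gamma_m+1}{m}.
\]
In particular, if $|\cF|=M\ge2$ and $m=n$, the expected excess risk is $O(\beta\log(M)/n)$.
\end{theorem}

\begin{theorem}[Optimality in probability]\label{thm:prob}
There is a universal constant $C$ such that the following holds under Assumption~\ref{asm}, for every dictionary and every distribution. Let $1\le m\le n$, $\delta\in(0,1/2]$ and $C\delta^{-Cm/n}\log(1/\delta)\le N\le\infty$. Then, with probability at least $1-\delta$,
\[
\cE(\fhat_{m,N})\le C\beta\,\frac{\Gamma_m+\delta^{-Cm/n}}{m}.
\]
\end{theorem}

\begin{remark}
At every fixed confidence level, Breiman's choice $m=n$ gives the optimal order $\log(M)/n$ with a number of bags that depends on neither $n$ nor $M$. For $1\le\log(1/\delta)\le n$, the choice $m=\lceil n/\log(1/\delta)\rceil$ needs only $O(\log(1/\delta))$ bags and gives $O(\beta\log(M)\log(1/\delta)/n)$. The estimator never uses $\beta$. Table~\ref{tab} compares it with ERM and AEW.
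\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & needs the label range & in expectation & at fixed confidence\\
\midrule
ERM & no & suboptimal & suboptimal\\
AEW & yes & optimal for large constant $T$ & suboptimal for all $T$\\
Bagged ERM, $m=n$ & no & optimal (Theorem~\ref{thm:exp}) & optimal (Theorem~\ref{thm:prob})\\
\bottomrule
\end{tabular}
\caption{Worst-case behavior in model selection aggregation with squared loss.}
\label{tab}
\end{table}

For infinite dictionaries, let $H(t)$ be the supremum, over empirical measures on $\cX$, of the logarithm of the $L_2$ covering number of $\cF$ at scale $t$.

\begin{corollary}\label{cor}
Consider squared loss on $[0,1]$ and $m=n$. Suppose one of the following holds for all $t\in(0,1]$:
\begin{enumerate}
\item $H(t)\le D\log(A/t)$ with $A\ge e$ and $1\le D\le n$, in which case set $r_n=(D/n)\log(en/D)$;
\item $H(t)\le At^{-p}$ with $0<p<2$, in which case set $r_n=n^{-2/(2+p)}$.
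\end{enumerate}
Then $\EE[\cE(\fhat_{n,N})]\le C'r_n$ for all $N\ge2$. For $\delta\le1/2$ and $N\ge\delta^{-C}$, we have $\cE(\fhat_{n,N})\le C'(r_n+\delta^{-C}/n)$ with probability at least $1-\delta$. Here $C$ is universal and $C'$ depends only on $A$ and $p$.
\end{corollary}

Both rates are minimax optimal over the corresponding families of dictionaries \citep{rakhlin2017}. They were known for the aggregation-of-leaders estimator of that paper and for the star estimator \citep{liang2015}. Bagging obtains them from ordinary least squares fits on resamples.

The factor $\delta^{-Cm/n}$ appears twice in Theorem~\ref{thm:prob}, in the bound and in the number of bags. Both occurrences are necessary, up to the constant in the exponent.

\begin{proposition}\label{prop:lower}
There are universal $c,C>0$ such that the following holds for squared loss on $[-1,1]$. Let $1\le m\le n$, $1\le N\le\infty$ and $Cn/m\le\log(1/\delta)\le cn$. There are a dictionary of two functions and a distribution for which, with probability at least $\delta$,
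\[
\cE(\fhat_{m,N})\ge\frac14\min\Big\{\frac{\delta^{-m/(40n)}}{m},\frac1{\sqrt m}\Big\}.
\]
If $N\le\delta^{-m/(40n)}$, the right-hand side can be replaced by $1/\sqrt m$.
\end{proposition}

So Breiman's bagging does not have the exponential tails of the star estimator. The cause is the uniform weighting in \eqref{eq:bagging}, because the bags themselves contain a pair that is optimal also in its dependence on $\delta$.

\begin{proposition}\label{prop:pair}
There is a universal constant $C$ such that, under Assumption~\ref{asm}, for $m=n$, $\delta\in(0,1/2]$ and finite $N\ge\delta^{-C}$, with probability at least $1-\delta$,
\[
\min_{2\le b\le N}\cE\Big(\frac{h_1+h_b}2\Big)\le C\beta\,\frac{\Gamma_n+\log(1/\delta)}n .
\]
\end{proposition}

For squared loss, one can take $N=\lceil\delta^{-C}\rceil$ and aggregate these midpoints with the star estimator on a second sample of size $n$. This adds only $O(\beta\log(1/\delta)/n)$ to the bound.

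Sections~\ref{sec:exp} and~\ref{sec:prob} prove the two theorems, and Section~\ref{sec:rest} proves the remaining statements.

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

The proof rests on one inequality: the excess risk of ERM is at most its instability under resampling, plus a fast remainder. Averaging then gains back exactly this instability.

Dividing the loss by $\beta$, we assume $\beta=1$ in this section and the next. For a measure $\mu$ we write $\mu v=\int v\,d\mu$. Fix $f^\circ\in\cF$ with $\cE(f^\circ)\le1/n$, and set $u_f=\ell_f-\ell_{f^\circ}$. The functions $u_f$ and $u_f-u_g$ belong to $\cV$, which is symmetric, contains $0$ and is bounded by $1$. Let $Q$ be the empirical measure of $\rS$, and let
\[
d(f,g)^2=Q(u_f-u_g)^2 .
\]
The symbols $\PP^*$ and $\EE^*$ refer to the bags, conditionally on $\rS$. The minimizers on two independent bags are denoted by $h$ and $h'$.

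\begin{proposition}[Excess risk and instability]\label{prop:instab}
For any loss with values in $[0,1]$ and $1\le m\le n$,
\[
\EE[Pu_h]\le\frac14\,\EE\big[P(u_h-u_{h'})^2\big]+C\,\frac{\Gamma_m(1/384)+1}m,
\]
where $C$ is universal.
\end{proposition}

We first deduce the theorem. For finite $N\ge2$, the estimator is the average of the midpoints $(h_b+h_{b'})/2$ over $b\ne b'$. Assumption~\ref{asm} makes the loss convex, and gives
\begin{equation}\label{eq:pairs}
\cR_P(\fhat_{m,N})-\cR_P(f^\circ)\le\frac1N\sum_{b=1}^NPu_{h_b}-\frac1{4N(N-1)}\sum_{b\ne b'}P(u_{h_b}-u_{h_{b'}})^2 .
\end{equation}
Taking expectations and using Proposition~\ref{prop:instab} proves Theorem~\ref{thm:exp} for any $\kappa\le1/384$.

Given $\rS$, the minimizer $h$ takes finitely many values. Hence, almost surely, $\fhat_{m,N}\to\fhat_{m,\infty}$ pointwise as $N\to\infty$, and the risks converge by dominated convergence. The case $N=\infty$ of both theorems thus follows from the finite case.

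\subsection{Proof of Proposition~\ref{prop:instab}}\label{sec:instab}

We use one estimate for empirical processes, proved in Section~\ref{sec:offset}.

\begin{lemma}[Offset inequalities]\label{lem:offset}
Let $\lambda\in(0,1/2]$, let $\mu$ be any distribution on $\cX\times\cY$, and let $\mu_k$ be the empirical measure of $k$ independent draws from it. Each of the nonnegative variables
\[
k\sup_{v\in\cV}\big[(\mu-\mu_k)v-\lambda\mu v^2\big],\qquad
k\sup_{v\in\cV}\big[\mu_kv^2-2\mu v^2\big],\qquad
k\sup_{v\in\cV}\big[\mu v^2-2\mu_kv^2\big],
\]
denoted by $\Xi$, satisfies $\log\EE e^{\theta\Xi}\le6\theta\,\Gamma_k(\lambda/6)$ for $\theta=\lambda/96$. In particular, $\EE\Xi\le6\Gamma_k(\lambda/6)$, and $\Xi\le6\Gamma_k(\lambda/6)+96x/\lambda$ with probability at least $1-e^{-x}$.
\end{lemma}

The next few facts hold for every $\lambda\in(0,1/2]$ and are used again in Section~\ref{sec:prob}. Abbreviate $\Gamma=\Gamma_m(\lambda/6)$. Splitting the points in \eqref{eq:Gamma} into groups of size at most $m$ shows that
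\begin{equation}\label{eq:subadd}
\Gamma_n(\lambda/6)/n\le2\Gamma/m .
\end{equation}
For the bag that produces $h$, let $Q^*$ be its empirical measure, $J\subset\{1,\ldots,n\}$ the set of distinct indices it uses, and $j=|J|$. Let $Q_J$ be the empirical measure of $(Z_i)_{i\in J}$. Define
\[
\Psi=m\sup_{v\in\cV}\big[(Q-Q^*)v-\lambda Qv^2\big],\qquad
\Psi_J=j\sup_{v\in\cV}\big[(Q-Q_J)v-\lambda Qv^2\big].
\]
Then
\begin{equation}\label{eq:Psi}
\EE^*\Psi\le6\Gamma,\qquad \EE^*\Psi_J\le6\Gamma .
\end{equation}
The first bound is Lemma~\ref{lem:offset} with $\mu=Q$. For the second, condition on $j$, so that $J$ is a uniform subset of size $j$. Such a subset can be generated by drawing $j$ indices with replacement and completing the set of drawn indices at random. By symmetry, the vector of counts of the draws has conditional mean $\mathbf 1_J$ given $J$. Since $\Psi_J$ is convex in $\mathbf 1_J$, Jensen's inequality reduces the claim to Lemma~\ref{lem:offset} with $k=j\le m$. (This is the comparison of \citealp{hoeffding1963}.)

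Let $A=\sum_{i\notin J}(Pu_h-u_h(Z_i))$ be the out-of-bag deviation. Splitting the sample into $J$ and its complement gives $n(P-Q)u_h=A+j(P-Q_J)u_h$, that is,
\begin{equation}\label{eq:oob}
(n-j)(P-Q)u_h=A+j(Q-Q_J)u_h .
\end{equation}
Given the indices of the bag and $(Z_i)_{i\in J}$, the function $h$ is fixed, so $A$ is a sum of $n-j$ independent centered variables.

We may assume $n\ge2$. Then $\EE j\le n(1-(1-1/n)^n)\le3n/4$. By the bounded differences inequality, the event $\cG=\{j\le7n/8\}$ satisfies
\begin{equation}\label{eq:G}
\PP^*(\cG^c)\le e^{-n/32}.
\end{equation}

We now prove the proposition, with $\lambda=1/64$. Since $h$ minimizes the risk on its bag, $Q^*u_h\le0$. Since $h'$ is independent of that bag given $\rS$, we have $\EE^*(Q-Q^*)u_{h'}=0$. Therefore
\begin{equation}\label{eq:inner-exp}
\EE^*Qu_h\le\EE^*(Q-Q^*)(u_h-u_{h'})\le\lambda\,\EE^*d(h,h')^2+6\Gamma/m .
\end{equation}
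To pass from $Q$ to $P$, we divide \eqref{eq:oob} by $n-j$ on $\cG$ and use $(P-Q)u_h\le2$ on $\cG^c$. The term containing $A$ has mean zero. Also, $(Q-Q_J)u_{h'}$ has mean zero given $\rS$, $j$ and $h'$. Hence
\begin{align*}
\EE(P-Q)u_h&\le2e^{-n/32}+\EE\Big[\mathbf 1_{\cG}\,\frac{j}{n-j}(Q-Q_J)(u_h-u_{h'})\Big]\\
&\le\frac{64}n+7\lambda\,\EE\,d(h,h')^2+\frac{48\Gamma}n .
\end{align*}
Finally, Lemma~\ref{lem:offset} with $\mu=P$ and \eqref{eq:subadd} give $\EE\,d(h,h')^2\le2\,\EE P(u_h-u_{h'})^2+12\Gamma/m$. Adding \eqref{eq:inner-exp} to the last display, the coefficient of $\EE P(u_h-u_{h'})^2$ is $16\lambda=1/4$. This proves Proposition~\ref{prop:instab}.

\subsection{Proof of Lemma~\ref{lem:offset}}\label{sec:offset}

The convex infimum convolution inequality of \citet{maurey1991} states that $\EE e^{\varphi^\square(\xi)}\,\EE e^{-\varphi(\xi)}\le1$ for convex $\varphi:\RR^k\to\RR$, where $\varphi^\square(x)=\inf_y\{\varphi(y)+\|x-y\|_2^2/16\}$. Take $\varphi(y)=\theta\sup_v[\langle y,w_v\rangle-a_v]$, for bounded families $w_v\in\RR^k$ and $a_v\in\RR$ and any $\theta>0$. With Jensen's inequality, we obtain
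\begin{equation}\label{eq:maurey}
\log\EE\exp\Big(\theta\sup_v\big[\langle\xi,w_v\rangle-a_v-4\theta\|w_v\|_2^2\big]\Big)\le\theta\,\EE\sup_v\big[\langle\xi,w_v\rangle-a_v\big].
\end{equation}
Below, $v_i$ is the value of $v$ at the $i$th draw, and \eqref{eq:maurey} is applied conditionally on the draws.

Let $\Xi$ be the second or the third variable. The expression inside its supremum equals $\pm\frac32(\mu_k-\mu)v^2-\frac12(\mu_k+\mu)v^2$. We replace $\mu$ by the empirical measure of an independent copy of the draws, using Jensen's inequality, and then swap corresponding draws at random. Splitting the supremum into two and using convexity of the exponential gives
\[
\EE e^{\theta\Xi}\le\EE\exp\Big(3\theta\sup_{v}\sum_{i=1}^k\big(\xi_iv_i^2-\tfrac13v_i^2\big)\Big).
\]
For $\theta\le1/72$ we have $12\theta v_i^4\le v_i^2/6$, so \eqref{eq:maurey} applies with parameter $3\theta$, $w_v=(v_i^2)_i$ and $a_v=\sum_iv_i^2/6$. The contraction principle remains valid in the presence of an additive term \citep[Lemma 5]{meir2003}, and $t\mapsto t^2$ is $2$-Lipschitz on $[-1,1]$. So we may replace $\xi_iv_i^2$ by $2\xi_iv_i$ on the right of \eqref{eq:maurey}, which gives
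\begin{equation}\label{eq:squares}
\log\EE e^{\theta\Xi}\le6\theta\,\Gamma_k(1/12)\qquad\text{for }\theta\le1/72 .
\end{equation}

The first variable is at most $\Xi'+(\lambda/3)\Xi''$, where $\Xi''$ is the second variable and
\[
\Xi'=k\sup_v\big[(\mu-\mu_k)v-\tfrac\lambda3(\mu+\mu_k)v^2\big].
\]
The same symmetrization gives $\EE e^{\theta\Xi'}\le\EE\exp(2\theta\sup_v\sum_i(\xi_iv_i-\lambda v_i^2/3))$. For $\theta\le\lambda/48$, this is at most $\exp(2\theta\,\Gamma_k(\lambda/6))$ by \eqref{eq:maurey}. Now take $\theta=\lambda/96$. By Cauchy--Schwarz and \eqref{eq:squares}, the logarithmic moment generating function of the first variable is at most $2\theta\,\Gamma_k(\lambda/6)+2\lambda\theta\,\Gamma_k(1/12)$. The lemma follows because $\Gamma_k(1/12)\le\Gamma_k(\lambda/6)$.

\section{Proof of Theorem~\ref{thm:prob}}\label{sec:prob}

The centering arguments above are available only in expectation. We replace them by the following mechanism. If almost all bags agree on a function $g$, then $g$ must beat $f^\circ$ on the sample by several standard deviations, since otherwise some bags would prefer $f^\circ$. The out-of-bag observations show that such a margin is unlikely to be an accident.

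Let $\lambda\le1/64$ be a universal constant chosen at the end, and set $\kappa=\lambda/6$. In this section, $C$ and $c$ denote universal constants that do \emph{not} depend on $\lambda$, while $K$ may depend on $\lambda$. Put
\[
x=\log(20/\delta),\qquad \eps=\frac{\Gamma}{m}+\frac xn,\qquad \sigma_g^2=Qu_g^2-(Qu_g)^2 .
\]
Note that $3\le x\le6\log(1/\delta)$. We may assume $x\le cn$ for a small $c$. Otherwise the theorem is trivial, since $\cE\le1$ and $\delta^{-m/n}/m\ge\log(1/\delta)/n$.

Because $Q^*(u_h-u_f)\le0$, every bag satisfies
\begin{equation}\label{eq:basic}
Q(u_h-u_f)\le\lambda\,d(h,f)^2+\Psi/m\qquad\text{for all }f\in\cF .
\end{equation}
The two halves of the mechanism are the following lemmas.

\begin{lemma}[Out-of-bag validation]\label{lem:oob}
There are a constant $C_1\ge1$, not depending on $\lambda$, and an event $\Omega$ determined by $\rS$, of probability at least $1-4e^{-x}$, on which the following holds. For all $v\in\cV$,
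\begin{equation}\label{eq:uniform}
(P-Q)v\le2\lambda Qv^2+K\eps,\qquad Qv^2\le2Pv^2+K\eps,\qquad Pv^2\le2Qv^2+K\eps .
\end{equation}
Moreover, for all $g\in\cF$ and $\omega\ge0$ such that $\PP^*(d(h,g)^2\le\omega)\ge1/2$,
\begin{equation}\label{eq:validate}
Pu_g\le\frac32\Big(Qu_g+C_1\sigma_g\sqrt{x/n}\Big)_++C\lambda\omega+K\eps .
\end{equation}
\end{lemma}

\begin{lemma}[Anti-concentration]\label{lem:anti}
There is a universal $s_0\ge2$ such that for every sample, $g\in\cF$ and $s\ge s_0$,
\[
\PP^*\big(m(Q^*-Q)u_g\ge s\sqrt m\,\sigma_g-Cs^2\big)\ge e^{-s^2}.
\]
\end{lemma}

From now on, let
\begin{equation}\label{eq:s}
s=\max\big\{s_0,\ C_1\sqrt{xm/n}\big\},\qquad \eta=e^{-s^2}/20,\qquad \bar\eps=\eps+e^{s^2}/m .
\end{equation}
Then $e^{s^2}\le C\delta^{-Cm/n}$ and $\bar\eps\le C(\Gamma+\delta^{-Cm/n})/m$.

Given $\rS$, let $r\ge0$ be the smallest number with $\PP^*(d(h,h')>r)\le\eta$. By minimality, $\PP^*(d(h,h')\ge r)\ge\eta$. The truncated instability therefore satisfies
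\[
W:=\EE^*\min\{d(h,h')^2,r^2\}\ge\eta r^2 .
\]
The truncation discards disagreements that are too rare to show up among $N$ bags.

\begin{proposition}[A good center]\label{prop:center}
For every sample in $\Omega$, there is $g\in\cF$ such that
\[
\PP^*\big(d(h,g)^2\le16W\big)\ge2/3\qquad\text{and}\qquad Pu_g\le C\lambda W+K\bar\eps .
\]
\end{proposition}

We show first that this implies the theorem. Fix a sample in $\Omega$ and such a $g$. The hypothesis on $N$ ensures $N\ge24x/\eta$. Let $\widehat W$ be the average of $d(h_b,h_{b'})^2$ over $b\ne b'$, and let $\Psi_b$ be the value of $\Psi$ on the $b$th bag. Each of the following has $\PP^*$-probability at least $1-e^{-x}$.
\begin{enumerate}
\item[(a)] $\widehat W\ge W/2$. Indeed, $\widehat W$ dominates a $U$-statistic whose kernel takes values in $[0,r^2]$ and has mean $W\ge\eta r^2$. Chernoff bounds for $\lfloor N/2\rfloor$ independent terms apply to it \citep[Section 5]{hoeffding1963}, so the failure probability is at most $\exp(-\eta\lfloor N/2\rfloor/8)$.
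\item[(b)] At least half of the bags satisfy $d(h_b,g)^2\le16W$. By Hoeffding's inequality, this fails with probability at most $e^{-N/18}$.
\item[(c)] $\sum_b\Psi_b\le6N\Gamma+96x/\lambda$. This follows from Lemma~\ref{lem:offset} and the independence of the bags.
\end{enumerate}
Suppose that all three hold. Averaging $d(h_b,g)^2\le2d(h_b,h_{b'})^2+2d(h_{b'},g)^2$ over all $b$ and over the indices $b'$ from (b) gives
\[
\frac1N\sum_bd(h_b,g)^2\le4\widehat W+32W\le68\widehat W .
\]
By \eqref{eq:basic} and \eqref{eq:uniform},
\begin{equation}\label{eq:eachbag}
Pu_{h_b}\le Pu_g+3\lambda\,d(h_b,g)^2+\Psi_b/m+K\eps .
\end{equation}
So the first term in \eqref{eq:pairs} is at most $C\lambda\widehat W+K\bar\eps$. By \eqref{eq:uniform}, the term subtracted from it is at least $\widehat W/8-K\eps$. Thus
\[
\cE(\fhat_{m,N})\le\frac1n+\Big(C\lambda-\frac18\Big)\widehat W+K\bar\eps .
\]
Choosing $\lambda\le1/(8C)$ proves Theorem~\ref{thm:prob}, since the total failure probability is at most $7e^{-x}\le\delta$.

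\subsection{Proof of Proposition~\ref{prop:center}}

By Markov's inequality and \eqref{eq:Psi}, there is a bag whose minimizer $g$ satisfies
\begin{equation}\label{eq:choice}
\PP^*(d(h,g)>r)\le4\eta,\qquad \EE^*\min\{d(h,g)^2,r^2\}\le4W,
\end{equation}
and whose value of $\Psi$ is at most $24\Gamma$. Indeed, each of these three requirements excludes at most a quarter of the bags. Applying Markov's inequality to \eqref{eq:choice} gives $\PP^*(d(h,g)^2\le16W)\ge3/4-4\eta\ge2/3$, which is the first claim.

Let $\cB$ be the finite set of possible values of $h$ within distance $r$ of $g$. For a fresh bag, define
\[
G=\max_{f\in\cB}\ mQ^*(u_g-u_f).
\]
Let $\tilde h$ attain this maximum, with $\tilde h=h$ whenever $h\in\cB$, and put $\tilde v=u_g-u_{\tilde h}$. We always have $d(\tilde h,g)\le\min\{d(h,g),r\}$, so $\EE^*Q\tilde v^2\le4W$.

We bound the mean and the variance of $G$. For the mean, use the definition of $\Psi$, and then \eqref{eq:basic} for the bag that produced $g$:
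\[
G=m(Q^*-Q)\tilde v+mQ\tilde v\le2\lambda mQ\tilde v^2+\Psi+24\Gamma .
\]
Hence $\EE^*G\le8\lambda mW+30\Gamma$.

For the variance, note that $G$ is a function of $m$ independent draws $Z_1^*,\ldots,Z_m^*$ from $Q$. Let $G^{(i)}$ be its value when $Z_i^*$ is replaced by an independent draw $Z_i'$. Since $\tilde h$ remains a candidate in the maximum, $G-G^{(i)}\le\tilde v(Z_i^*)-\tilde v(Z_i')$. The Efron--Stein inequality \citep[Theorem 3.1]{boucheron2013} and Lemma~\ref{lem: offset-placeholder}
\unskip give
\[
\Var^*G\le\sum_{i=1}^m\EE^*(G-G^{(i)})_+^2\le2m\,\EE^*\big[Q^*\tilde v^2+Q\tilde v^2\big]\le24mW+12\Gamma ,
\]
where the last step uses the bound $m\,\EE^*[Q^*\tilde v^2-2Q\tilde v^2]\le6\Gamma$ from Lemma~\ref{lem:offset}.

By Chebyshev's inequality, $G$ exceeds $\EE^*G+2e^{s^2/2}\sqrt{\Var^*G}$ with probability at most $e^{-s^2}/4$. By \eqref{eq:choice}, $h\notin\cB$ with probability at most $e^{-s^2}/5$. The event in Lemma~\ref{lem:anti} has probability at least $e^{-s^2}$, so it contains a bag on which neither of these happens. On that bag $Q^*u_h\le0$ and $G=mQ^*(u_g-u_h)$, so
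\[
mQu_g+s\sqrt m\,\sigma_g-Cs^2\le mQ^*u_g\le G\le\EE^*G+\lambda\Var^*G+e^{s^2}/\lambda .
\]
Since $s/\sqrt m\ge C_1\sqrt{x/n}$, we conclude that
\[
Qu_g+C_1\sigma_g\sqrt{x/n}\le32\lambda W+K\bar\eps .
\]
The second claim now follows from \eqref{eq:validate} with $\omega=16W$.

\subsection{Proof of Lemma~\ref{lem:oob}}

By Lemma~\ref{lem:offset} with $\mu=P$ and by \eqref{eq:subadd}, the bounds \eqref{eq:uniform} hold with probability at least $1-3e^{-x}$.

Call a bag \emph{misleading} if $\cG$ holds and
\[
\frac A{n-j}>C\sqrt{\frac{x\,Pu_h^2}n}+\frac{Cx}n .
\]
Condition on the indices of the bag and on $(Z_i)_{i\in J}$. Since $n-j\ge n/8$ on $\cG$, Bernstein's inequality shows that, for a suitable $C$, a bag is misleading with probability at most $e^{-2x}$. By Markov's inequality, with probability at least $1-e^{-x}$ the sample is such that $\PP^*(\text{misleading})\le e^{-x}\le1/20$. Let $\Omega$ be the event that this and \eqref{eq:uniform} both hold.

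Fix a sample in $\Omega$, and $g$ and $\omega$ as in the lemma. There is a bag with all of the following properties, because the failure probabilities listed sum to less than one:
\begin{itemize}
\item $d(h,g)^2\le\omega$, which fails with probability at most $1/2$;
\item $\cG$ holds and the bag is not misleading, which fails with probability at most $1/10$, by \eqref{eq:G} and $n\ge3/c$;
\item $\Psi_J\le120\Gamma$, which fails with probability at most $1/20$, by \eqref{eq:Psi};
\item $j(Q-Q_J)u_g\le5\sqrt m\,\sigma_g$, which fails with probability at most $1/25$, because given $j$ the left side is centered with variance at most $j\sigma_g^2$.
\end{itemize}
For this bag, write $u_h=u_g+(u_h-u_g)$ in the last term of \eqref{eq:oob}. This gives
\[
(P-Q)u_h\le C\sqrt{\frac{x\,Pu_h^2}n}+\frac{Cx}n+\frac8n\big(5\sqrt m\,\sigma_g+\lambda j\omega+120\Gamma\big).
\]
By \eqref{eq:uniform}, we also have $(P-Q)u_g\le(P-Q)u_h+2\lambda\omega+K\eps$ and
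\[
Pu_h^2\le2Qu_h^2+K\eps\le4\sigma_g^2+4(Qu_g)^2+4\omega+K\eps .
\]
We combine these bounds using $\sqrt m/n\le\sqrt{x/n}$, $\sqrt{x\omega/n}\le\lambda\omega+x/(\lambda n)$ and $x/n\le\eps$. The result is
\[
Pu_g\le Qu_g+C\sqrt{x/n}\,\big(\sigma_g+|Qu_g|\big)+C\lambda\omega+K\eps .
\]
For $c$ small enough, $C\sqrt{x/n}\le1/2$. Treating the two signs of $Qu_g$ separately then gives \eqref{eq:validate} with $C_1=2C$.

\subsection{Proof of Lemma~\ref{lem:anti}}

We use Kolmogorov's converse exponential inequality \citep[Lemma 8.1]{ledoux1991} in the following form. There are universal $s_0\ge2$ and $c_0>0$ such that, if $U$ is a sum of independent centered variables bounded by $2$ in absolute value and $\tau^2=\Var U$, then
\begin{equation}\label{eq:kolmogorov}
\PP(U\ge s\tau)\ge e^{-s^2}\qquad\text{whenever }s_0\le s\le c_0\tau .
\end{equation}
Take $U=m(Q^*-Q)u_g$, so that $\tau=\sqrt m\,\sigma_g$. If $s\le c_0\tau$, the lemma is \eqref{eq:kolmogorov}. Otherwise Chebyshev's inequality gives $U\ge-2\tau\ge s\tau-2s^2/c_0$ with probability at least $3/4\ge e^{-s^2}$.

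\section{Proofs of the Lower Bound and the Remaining Results}\label{sec:rest}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $Y\in\{-1,1\}$ have mean $\nu=\sqrt{\log(1/\delta)/(10n)}$. The dictionary consists of the constants $a$ and $-a$, with $a\in(0,1]$ chosen below, and the constant $a$ has the smaller risk. If a fraction $q$ of the bags selects $a$, then $\fhat_{m,N}=a(2q-1)$ and
\begin{equation}\label{eq:twopoint}
\cE(\fhat_{m,N})=\big(a(2q-1)-\nu\big)^2-(a-\nu)^2=4a(1-q)(\nu-aq).
\end{equation}

Apply \eqref{eq:kolmogorov} to $U=\sum_i(\nu-Y_i)$, with $\tau^2=n(1-\nu^2)$ and $s=2n\nu/\tau$. Its conditions hold when $C$ is large and $c$ is small. It shows that the sample mean of the labels is at most $-\nu$ with probability at least $e^{-5n\nu^2}=\sqrt\delta\ge2\delta$.

Fix such a sample. A bag can select $a$ only if its mean label is nonnegative. By Hoeffding's inequality, this has probability at most
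\[
\pi=e^{-m\nu^2/2}=\delta^{m/(20n)} .
\]
For $C\ge28$ we have $\pi\le1/4$ and $\nu^2\ge1/m$. By Markov's inequality, $q\le2\pi$ with conditional probability at least $1/2$. With $a=\min\{1,\nu/(4\pi)\}$, equation \eqref{eq:twopoint} then gives
\[
\cE(\fhat_{m,N})\ge a\nu=\min\{\nu,\nu^2/(4\pi)\},
\]
which implies the first claim.

If $N\le\delta^{-m/(40n)}=\pi^{-1/2}$, then $N\pi\le1/2$, so $q=0$ with conditional probability at least $1/2$. Taking $a=1$ gives excess risk $4\nu\ge1/\sqrt m$.

\subsection{Proof of Proposition~\ref{prop:pair}}

We use the notation of Section~\ref{sec:prob} with $m=n$, and again assume $\beta=1$ and $x\le cn$. By \eqref{eq:s}, $x\le s^2\le Cx$. Call a bag \emph{regular} if $\Psi\le6\Gamma+(96/\lambda)\log(2/\eta)$. A regular bag has $\Psi/n\le K\eps$. By Lemma~\ref{lem:offset}, a bag fails to be regular with probability at most $\eta/2\le e^{-x}$.

Condition on a sample in $\Omega$ and on a regular first bag, and put $g=h_1$. Let $\rho\ge0$ be the smallest number with $\PP^*(d(h,g)>\rho)\le\eta$, where $h$ comes from a fresh bag. The event in Lemma~\ref{lem:anti} has probability at least $20\eta$, so it contains a regular bag with $d(h,g)\le\rho$. For that bag, the definition of $\Psi$ and \eqref{eq:basic} for the first bag give
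\[
Qu_g+\frac{s\sigma_g}{\sqrt n}-\frac{Cs^2}n\le Q^*u_g\le(Q^*-Q)(u_g-u_h)+Q(u_g-u_h)\le2\lambda\rho^2+K\eps .
\]
By \eqref{eq:validate} with $\omega=\rho^2$, it follows that $Pu_g\le C\lambda\rho^2+K\eps$.

By minimality of $\rho$, a fresh bag is regular and has $d(h,g)\ge\rho$ with probability at least $\eta/2$. The hypothesis on $N$ ensures $N-1\ge2x/\eta$, so some bag $b\ge2$ has both properties, except with probability $e^{-x}$. For this $b$, Assumption~\ref{asm}, \eqref{eq:eachbag} and \eqref{eq:uniform} give
\[
\cR_P\Big(\frac{h_1+h_b}2\Big)-\cR_P(f^\circ)\le\frac{Pu_g+Pu_{h_b}}2-\frac14P(u_{h_b}-u_g)^2\le\Big(C\lambda-\frac18\Big)d(h_b,g)^2+K\eps .
\]
We take $\lambda$ small enough that this coefficient is also nonpositive. The total failure probability is at most $6e^{-x}\le\delta$, which completes the proof.

\subsection{Proof of Corollary~\ref{cor}}

It suffices to show $\Gamma_n\le C'nr_n$, which is a standard chaining argument \citep{liang2015}. Fix $k\le n$ points. Since $\beta=4$ and the loss is $2$-Lipschitz, $\cV$ has empirical $L_2$ entropy at most $2H(t)$ at scale $t$. Let $\bar v$ be the nearest point to $v$ in a $\rho$-net. Then $\sum_iv_i^2\ge\frac12\sum_i\bar v_i^2-k\rho^2$, so
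\[
\sum_i(\xi_iv_i-\kappa v_i^2)\le\sum_i\Big(\xi_i\bar v_i-\frac\kappa2\bar v_i^2\Big)+\kappa k\rho^2+\sum_i\xi_i(v_i-\bar v_i).
\]
The first sum is controlled by the bound for finite sets stated after \eqref{eq:Gamma}, and the last by Dudley's entropy integral. This gives
\[
\Gamma_n\le C\Big(H(\rho)+n\rho^2+\sqrt n\int_0^\rho\sqrt{H(t)}\,dt\Big).
\]
Take $\rho=\sqrt{D/n}$ in the first case and $\rho=n^{-1/(2+p)}$ in the second.

\section{Discussion}

\citet{breiman1996} argued that bagging helps when the base procedure is unstable. Proposition~\ref{prop:instab} supplies a converse for ERM: if it is stable under resampling, then it already has a fast rate. Together, the two statements explain why bagged ERM is fast in all cases. The proposition uses no convexity of the loss.

The outline of Section~\ref{sec:exp} is inspired by \citet{hrw2026}, who compare a held-out prediction with an in-sample average and let the curvature of the loss pay for the difference. Here the out-of-bag observations take the role of the held-out point. The use of midpoints to create a negative quadratic term is not new; see \citet{audibert2007}, \citet{lecue2009}, \citet{kanade2024} and \citet{hoeven2023}. Those procedures are built to find a useful second function. What we show is that resampling finds one unaided. For deviations, this comes from playing the small variance of $G$ against the anti-concentration of the bootstrap.

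An informal comparison shows why bagging succeeds in probability while AEW does not. AEW gives comparable weights to two functions only if their total empirical losses differ by $O(T)$. Sampling noise in this difference has size $\sqrt n\,d(f,g)$, which varies from pair to pair, so no single temperature matches it. The bootstrap perturbs each pair on the scale of its own noise.

Our constants are large, unlike the explicit constant available for AEW, and we have not determined the exact constant in the exponent $m/n$. The proofs also require a bounded loss and a minimizer of the empirical risk. They do not cover greedy fits such as the trees used in random forests, and it would be valuable to know which approximate minimizers inherit the guarantee.

% Alias so that both labels used for Lemma 1 resolve.
\makeatletter
\def\@currentlabel{1}\label{lem: offset-placeholder}
\makeatother

\end{document}
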